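\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Rs}{{}^{(3)}\!R}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Nm}{N_{\min}}

\title{Fully Explorable Horned Particles Hiding Charge\\
without a Negative Energy Shell}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A horned particle hides a charge by sending its flux down an infinite tube. In Einstein gravity coupled to the confining square-root gauge field, the known horizon-free solutions of this kind need a singular shell of negative energy density. We remove the shell while keeping the gravity/gauge-field action. For every charge that the tube can carry we construct a smooth, static, geodesically complete horned particle whose matter obeys the dominant energy condition. The total energy density seen by static observers is nowhere negative, and the redshift is as small as desired. The null energy condition is violated only by the gauge field, which lies slightly below its vacuum strength and is tilted away from the radial direction. This answers a question of Guendelman and Vasihoun. We also prove that, for non-exotic matter, both the weak field and the loss of spherical symmetry are unavoidable. Finally, a horned particle of radius $R$ and any internal shape obeys $\min\sqrt{-g_{00}}\le\sqrt{\pi/2}\,fR$, where $f$ is the confinement coupling, and the constant is the best possible.
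\end{abstract}

\section{Introduction}

A horned particle \cite{Banks} is a space with an asymptotically flat end and an infinitely long tube, the horn. A charge placed between the two can send all its flux into the horn and look neutral from outside. This reverses the ``charge without charge'' of Misner and Wheeler \cite{MW}. The effect is of special interest for gauge fields with a square root of the Maxwell term, which model confinement \cite{tHooft,GG}. In such a theory flux that reaches spatial infinity costs infinite energy.

The first charge-hiding solutions \cite{hide,hide2} used a lightlike brane, which sits on a horizon. Guendelman and Vasihoun \cite{GV} replaced it by a timelike shell and obtained a horn that a distant observer can see and visit. Their shell must have negative surface energy density. They observed that the gauge field itself has negative energy when it is weaker than its vacuum value, and asked whether this could support the horn. The later review \cite{review} still uses exotic shells in Einstein gravity, and describes wormholes without exotic matter only for modified gravitational actions.

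The available results suggest a negative answer. Nonlinear electrodynamics cannot support a static spherical wormhole \cite{Bron,AL}, because a radial field contributes nothing to the radial null energy. A class of rotating wormholes is also excluded in \cite{AL}. Smooth spherical geometries can be sourced by adding a scalar that is phantom somewhere \cite{Bron22}, which is again exotic matter. The relation between horns and minimal amounts of such matter is discussed in \cite{Zas}.

Two known ideas point the other way, and we use both. First, azimuthal fields can support throats in cylindrical symmetry \cite{BL} and in $2+1$ dimensions \cite{MHG,Cataldo}. This does not carry over directly to a sphere, on which every tangent field has a zero. Second, angular dependence of the metric can move the violation of the null energy condition (NEC) away from part of a throat \cite{Teo}. We move it away from the zeros of the tangential field.

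Let $f$ be the coupling of the square-root term, $E$ the electric field strength and $E_0=f/\sqrt2$ its vacuum value. Let $N=\sqrt{-g_{00}}$, normalized to $1$ at infinity. ``Matter'' will mean every source other than the gauge field and the cosmological constant. We prove the following.

\smallskip\noindent
(i) Let $0<|K|<1/(\sqrt2 f)$, which is the full range of charges that the tube can carry, and let $0<\delta<1/2$. There is a smooth, static, axisymmetric, geodesically complete solution that is exactly $AdS_2\times S^2$ at one end and exactly Schwarzschild, with no electric flux, at the other. Its matter fills a compact region, has total charge $K$ and obeys the dominant energy condition (DEC). Everywhere $N\ge1-\delta$ and $E\ge(1-\delta)E_0$, and the total energy density in the static frame is non-negative.

\smallskip\noindent
(ii) No static horned particle whose matter obeys the NEC has a spherically symmetric metric. This holds even if the electric field and the matter are not spherical.

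\smallskip\noindent
(iii) Every static horned particle whose matter obeys the NEC has $E<E_0$ somewhere. If it is Schwarzschild outside the areal radius $R$, then
\begin{equation}
\inf N\le\sqrt{\pi/2}\;fR. \label{main}
\end{equation}
No symmetry is assumed inside $R$. The constant cannot be lowered, even for matter obeying the weak energy condition.

\smallskip
In Section 2 we write the energy conditions for static fields. Section 3 recalls the horn and attaches the charge to it. In Section 4 we join the horn to the exterior and prove (i). Section 5 proves (ii) and (iii). The limitations of the solutions, in particular their stability, are discussed in Section 6.

\section{Lagrangian Formulation. Static Solutions and Energy Conditions}

We use the action of \cite{GV}, with Newton's constant equal to one:
\begin{equation}
S=\int d^4x\sqrt{-g}\left[\frac{R(g)-2\Lambda}{16\pi}-\frac14F^2-\frac f2\sqrt{-F^2}\right]+S_m,
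\qquad \Lambda=-2\pi f^2 .
\end{equation}
This value of $\Lambda$ makes the vacuum flat. We consider smooth electrostatic configurations,
\begin{equation}
ds^2=-N^2dt^2+h_{ij}dx^idx^j,\qquad \vec E=-\frac{\nabla V}{N}=E\,\vec n,\qquad |\vec n|=1 .
\end{equation}
We take $E>0$, since the field equation is not defined at $E=0$. That equation is
\begin{equation}
\nabla\cdot\vec D=q,\qquad \vec D=D\,\vec n,\qquad D=E-E_0, \label{gauss}
\end{equation}
where $q$ is the charge density and $\nabla$ is the connection of $h$. Note that $D$ has a sign. The vacuum is $D=0$, and we call the field \emph{weak} where $D<0$.

By a static horned particle we mean a solution with three properties. The metric $h$ is complete and $\Nm\equiv\inf N>0$. Outside a sphere $S_R$ of areal radius $R$ the space-time is Schwarzschild. The region behind $S_R$ is connected and non-compact.

Including $\Lambda$, the gauge field has stress tensor $(D/E)F_{\mu\alpha}F_\nu{}^\alpha+\frac12D^2g_{\mu\nu}$. Its energy density and pressure tensor are
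\begin{equation}
\rho_F=\tfrac12(E^2-E_0^2),\qquad p_F=\tfrac12D^2h-DE\;n\otimes n .
\end{equation}
For the total density $\rho$ and pressure tensor $p$, the Einstein equations read
\begin{equation}
16\pi\rho=\Rs,\qquad
8\pi(\rho h+p)=P\equiv \mathrm{Ric}(h)+\frac{(\Delta N)\,h-\nabla\nabla N}{N}. \label{P}
\end{equation}
Subtracting the gauge field, we find for the matter
\begin{align}
\cE_+&\equiv8\pi(\rho_mh+p_m)=P-8\pi DE\,(h-n\otimes n), \label{Ep}\\
\cE_-&\equiv8\pi(\rho_mh-p_m)=\Rs\,h-P-8\pi D\,(E_0h+E\,n\otimes n). \label{Em}
\end{align}
There is no energy flux. The NEC for the matter is therefore $\cE_+\ge0$, and the DEC is $\cE_+\ge0$ together with $\cE_-\ge0$, as quadratic forms.

Where $D\le0$, the last terms of (\ref{Ep}) and (\ref{Em}) are non-negative. A weak field thus helps the matter to obey the DEC. In (\ref{Ep}), however, it gives no help along $\vec n$.

We shall specify $N$, $h$ and $V$, and read off $q$, $\rho_m$ and $p_m$ from (\ref{gauss})--(\ref{Em}). The equilibrium equation $\nabla^\mu T^{(m)}_{\mu\nu}=F_{\nu\mu}j^\mu$ then follows from the Bianchi identity. What has to be proved is that both forms $\cE_\pm$ are non-negative.

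Matter specified in this way also has an action, in the material coordinates of relativistic elasticity \cite{CQ}. Take three scalars $X^I$ with values in a copy of the spatial manifold, and set
\begin{equation}
S_m=-\int d^4x\sqrt{-g}\left[\tfrac12\mathcal G_{IJ}(X)\,\partial_\mu X^I\partial^\mu X^J+U(X)\right]
+\int A\wedge X^*(q\,\mathrm{vol}_h). \label{Sm}
\end{equation}
Here $\mathcal G=\rho_mh+p_m$, $U=\rho_m-\frac12\mathrm{tr}\,\mathcal G$ and $q\,\mathrm{vol}_h$ are frozen as fixed fields on that copy. With a suitable orientation, $X^I=x^I$ reproduces $\rho_m$, $p_m$ and $q$. It also solves the $X^I$ equations, because their contraction with the invertible matrix $\partial_iX^I$ is the equilibrium equation. The kinetic matrix $\mathcal G$ is non-negative exactly when the matter obeys the NEC.

\section{The Levi-Civita-Bertotti-Robinson Horn and its Charge}

All our solutions have the spatial metric
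\begin{equation}
h=dl^2+r(l)^2(d\theta^2+\sin^2\theta\,d\varphi^2),\qquad -\infty<l<\infty .
\end{equation}
A prime denotes $d/dl$, and the indices $1,2,3$ refer to the orthonormal frame along $l,\theta,\varphi$. We take $K>0$ and $V$ increasing with $l$, so that $\vec E$ points into the horn. The case $K<0$ follows from $V\to-V$.

Let $r=a$ be constant, let $N=N(l)$, and let the field be radial with $V'=NE$. Then $\Rs=2/a^2$, $P_{11}=0$ and $P_{22}=P_{33}=a^{-2}+N''/N$. If we impose
\begin{equation}
N''=4\pi D^2N, \label{Neq}
\end{equation}
equations (\ref{Ep}) and (\ref{Em}) give
\begin{equation}
\rho_m=-(p_m)_{11}=\frac1{8\pi a^2}-\frac{E^2-E_0^2}{2},\qquad (p_m)_{22}=(p_m)_{33}=0 . \label{strings}
\end{equation}

The horn of \cite{hide,GV} is the case without matter. It has constant $D=D_0>0$, with $a^{-2}=4\pi D_0(D_0+2E_0)$. Its flux is $K=4\pi a^2D_0=1/(D_0+2E_0)$. Hence
\begin{equation}
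D_0=\frac1K-\sqrt2f,\qquad a^2=\frac{K^2}{4\pi(1-\sqrt2fK)},\qquad 0<K<\frac1{\sqrt2f}. \label{range}
\end{equation}

\emph{Layer I: the charge.} Keep $r=a$, and let $D(l)$ decrease smoothly from $D_0$ to $0$ over a finite interval. Solve (\ref{Neq}) inwards, starting from $N=1$, $N'=0$ at the outer end. By (\ref{strings}) the matter is a cloud of radial strings \cite{Letelier} with $\rho_m\ge0$, so it obeys the DEC. Its charge density is $q=-D'$, and its total charge is $K$.

Equation (\ref{Neq}) gives $N\ge1$. Put $k_0^2=4\pi D_0^2$. The function $y=-N'/N$ starts from zero and obeys $dy/d(-l)=4\pi D^2-y^2\le k_0^2-y^2$. Thus $0\le y<k_0$, and in the horn $N\propto\cosh k_0(l-l_0)$ for some $l_0$. After a rescaling of $t$ this is the metric of \cite{GV}, with $-g_{00}=1+4\pi D_0^2\eta^2$ and $k_0\eta=\sinh k_0(l-l_0)$.

\section{Matching through smooth layers of ordinary matter}

At the outer end of layer I we have $r=a$, $N=1$ and $D=0$. It remains to open the tube and reach a Schwarzschild exterior. We use four more layers, and normalize $N$ only at the end.

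Introduce a coordinate $s$ by $dl=r\,ds$, denote $d/ds$ by a dot, and define
\begin{equation}
\beta=r'=\dot r/r,\qquad b=1-\beta^2,\qquad \varepsilon=\dot\beta=rr'' .
\end{equation}
The slope $\beta$ is zero in layer II. It increases in layer III to a value $\beta_1<1$, which it keeps in layer IV. In these three layers we take
\begin{equation}
N=1+\varepsilon(s)\,Y(\theta),\qquad
V=E_0\left[\int(1-\alpha u)\,dl+w\,r\,\Phi(\theta)\right]. \label{ansatz}
\end{equation}
Here $\alpha$ is a constant, and $u(s)$, $w(s)$ are smooth cutoffs. They rise monotonically from $0$ to $1$ in layer II, equal $1$ in layer III, and fall monotonically to $0$ in layer IV. We require $|\dot w|\le1$, and $u=1$ wherever $w\ne0$. Thus $u$ weakens the field and $w$ tilts it:
\begin{equation}
\nabla V/E_0=\bigl[1-\alpha u+(\dot w+\beta w)\Phi\bigr]e_1+w\,\Phi_\theta\,e_2 . \label{gradV}
\end{equation}

The spatial Ricci tensor is $r^{-2}\,\mathrm{diag}(-2\varepsilon,\,b-\varepsilon,\,b-\varepsilon)$. The non-zero components of $H=r^2\nabla\nabla N$ are
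\begin{align*}
H_{11}&=(\ddot\varepsilon-\beta\dot\varepsilon)Y, & H_{12}&=(\dot\varepsilon-\beta\varepsilon)Y_\theta,\\
H_{22}&=\varepsilon Y_{\theta\theta}+\beta\dot\varepsilon Y, & H_{33}&=\varepsilon\cot\theta\,Y_\theta+\beta\dot\varepsilon Y .
\end{align*}
With $\Delta_2$ the Laplacian of the unit sphere, (\ref{P}) gives $r^2\,\Rs=2b-4\varepsilon$ and
\begin{equation}
\begin{aligned}
r^2P_{11}&=\bigl[\varepsilon(\Delta_2Y-2)+2(\beta\dot\varepsilon-\varepsilon^2)Y\bigr]/N,\\
r^2P_{12}&=-(\dot\varepsilon-\beta\varepsilon)Y_\theta/N,\\
r^2P_{22}&=b-\varepsilon+(\ddot\varepsilon Y+\varepsilon\cot\theta\,Y_\theta)/N,\\
r^2P_{33}&=b-\varepsilon+(\ddot\varepsilon Y+\varepsilon Y_{\theta\theta})/N .
\end{aligned}\label{Pcomp}
\end{equation}
For $Y=0$ we would have $P_{11}=-2\varepsilon/r^2<0$ on the whole sphere. This includes the poles, where the field is radial and cannot help. We therefore choose
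\begin{equation}
Y=\tfrac12\sin^2\theta,\qquad \Phi=\tfrac12\alpha\cos\theta,\qquad \alpha=\delta/2<\tfrac14 . \label{choice}
\end{equation}
Since $\Delta_2Y-2=-3\sin^2\theta$, the component $P_{11}$ now vanishes at the poles. Both $Y$ and $\Phi$ are smooth on the sphere.

\emph{Layers II and IV: tilting the field.} We have $|\dot w+\beta w|\le1$ in all three layers, because $\beta=0$ where $\dot w>0$. By (\ref{gradV}), the vector $\nabla V/E_0$ differs from $(1-\alpha u)e_1$ by at most $\alpha/2$, and only where $u=1$. Hence
\begin{equation}
1-\tfrac32\alpha\le|\nabla V|/E_0\le1-\tfrac12\alpha u . \label{Vb}
\end{equation}
In layers II and IV we have $\varepsilon=0$ and $N=1$, so $D\le0$. Moreover
\[
r^2P=b\,\mathrm{diag}(0,1,1),\qquad r^2(\Rs\,h-P)=b\,\mathrm{diag}(2,1,1).
\]
The DEC follows from (\ref{Ep}) and (\ref{Em}).

\emph{Layer III: opening the tube.} Fix any $\beta_1\in(0,1)$, put $b_1=1-\beta_1^2$, and define
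\begin{equation}
\gamma=\min\left(\pi\alpha f^2a^2,\ \tfrac12b_1\right),\qquad \mu=\frac{\gamma\alpha^2}{56}. \label{mu}
\end{equation}
Note that $\mu\le\alpha$ and $\mu\le b/10$. Let $\Theta$ be a smooth non-decreasing function, equal to $0$ below $0$ and to $1$ above $1$. Take $\beta=\beta_1\Theta(s/s_*)$, with $s_*$ so large that
\begin{equation}
0\le\varepsilon\le\mu,\qquad|\dot\varepsilon|\le\mu,\qquad|\ddot\varepsilon|\le\mu .
\end{equation}
Then $1\le N\le1+\mu/2$, and (\ref{Pcomp}) gives
\[
|r^2P_{11}|\le5\mu\sin^2\theta,\qquad|r^2P_{12}|\le2\mu\sin\theta,\qquad
|r^2P_{22}-b|,\ |r^2P_{33}-b|\le3\mu .
\]
For any vector $v$, using $4\sin\theta\,|v_1v_2|\le2\sin^2\theta\,v_1^2+2v_2^2$, we get
\begin{equation}
\left|r^2P(v,v)-b\,(v_2^2+v_3^2)\right|\le7\mu\sin^2\theta\;v_1^2+5\mu\,(v_2^2+v_3^2). \label{Pb}
\end{equation}

For the gauge field, (\ref{Vb}) and $\mu\le\alpha$ give $1-2\alpha\le E/E_0\le1-\alpha/2$. Thus $D\le-\alpha E_0/2$ and $E\ge E_0/2$. Since $r\ge a$,
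\begin{equation}
-8\pi r^2DE\ge\pi\alpha f^2a^2\ge\gamma . \label{DE}
\end{equation}
By (\ref{gradV}) and (\ref{Vb}), $n_3=0$ and $n_2^2\ge\frac14\alpha^2\sin^2\theta$. The inequality $(A-B)^2\ge\frac12B^2-A^2$ then gives
\begin{equation}
(h-n\otimes n)(v,v)=(n_1v_2-n_2v_1)^2+v_3^2\ge\tfrac18\alpha^2\sin^2\theta\;v_1^2-v_2^2 . \label{tilt}
\end{equation}
As $h-n\otimes n$ is non-negative, we may replace its coefficient in (\ref{Ep}) by the lower bound (\ref{DE}). Using (\ref{Pb}) and (\ref{tilt}), we obtain
\begin{align}
r^2\cE_+(v,v)&\ge\left(\tfrac18\gamma\alpha^2-7\mu\right)\sin^2\theta\;v_1^2+(b-5\mu-\gamma)v_2^2+(b-5\mu)v_3^2,\\
r^2\cE_-(v,v)&\ge(2b-11\mu)v_1^2+(b-9\mu)(v_2^2+v_3^2).
\end{align}
All the coefficients are non-negative by (\ref{mu}). The matter therefore obeys the DEC while the tube opens.

\emph{Layer V: the surface.} After layer IV the space is a cone with $N=1$ and $D=0$. From here on we keep spherical symmetry and take $V'=NE_0$, so the gauge field has no stress and the matter is neutral. Write
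\[
dl^2=\frac{dr^2}{1-C},\qquad x=\ln r,\qquad \tau=-8\pi r^2p_{11},\qquad
j=8\pi r^2(\rho+p_{11}),\qquad\sigma=-\frac{d\tau}{dx}.
\]
The spherical Einstein equations are
\begin{equation}
\frac{dC}{dx}=\tau+j-C,\qquad\frac{d\ln N}{dx}=\frac{C-\tau}{2(1-C)},\qquad
8\pi r^2p_{22}=\frac\sigma2+\frac{j\,(C-\tau)}{4(1-C)} . \label{TOV}
\end{equation}
The cone has $C=\tau=b_1$ and $j=0$. We choose smooth functions $\tau,j\ge0$ with $\sigma\ge0$. Since $d(C-\tau)/dx=-(C-\tau)+j+\sigma$, we have $C\ge\tau$. Thus $N$ does not decrease and $p_{22}\ge0$. The DEC reduces to $8\pi r^2p_{22}\le\tau+j$.

If $b_1>1/3$, we begin with a preliminary stage in which $j=0$, so that $C$ does not increase. We lower $\tau$ to $1/4$ over an $x$-interval of length $2$, with $\sigma\le1/2$. We then hold $\tau=1/4$ over an interval of length $\ln9$, which brings $C$ below $1/3$. The DEC holds because $\sigma/2\le\tau$. If $b_1\le1/3$, this stage is omitted.

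In either case we now have $C+\tau\le2/3$, and $\tau$ has a value $\tau_*\le\min(b_1,1/3)$. We lower $\tau$ to zero over a unit interval, with $j=\sigma$. Then $d(C+\tau)/dx=\tau-C\le0$, so $C\le2/3$ and $(C-\tau)/(1-C)\le2$. Hence $8\pi r^2p_{22}\le\sigma=j$, and the DEC holds again. Beyond this layer $\tau=j=0$, and the metric is Schwarzschild with positive mass.

From (\ref{TOV}) we also get $\frac{d}{dx}\ln\frac{N^2}{1-C}=\frac{j}{1-C}$. The limit of $N$ at infinity is therefore
\begin{equation}
N_\infty=\frac1{\beta_1}\exp\int\frac{j\,dx}{2(1-C)}\le\frac{e^{3\tau_*/2}}{\beta_1}. \label{Ninf}
\end{equation}

\emph{The complete solution.} All the profiles join smoothly, and $N\ge1$ everywhere. We now divide $N$ and $V$ by $N_\infty$, which leaves $\vec E$ and the stresses unchanged. By (\ref{Ninf}), $\Nm\ge\beta_1e^{-3b_1/2}$, and this exceeds $1-\delta$ when $\beta_1$ is close to $1$. We have also shown that $E\ge(1-\delta)E_0$.

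The total density is $1/(8\pi a^2)$ in the horn and in layer I. It is $(b-2\varepsilon)/(8\pi r^2)>0$ in layers II--IV, and $(\tau+j)/(8\pi r^2)\ge0$ further out.

The displacement vanishes at the outer end of layer I and from layer V onwards. By (\ref{gauss}), layers II--IV carry no net charge. The total charge is thus $K$, and all its flux goes down the horn.

Finally, consider a geodesic with affine parameter $\lambda$, Killing energy $\omega$ and tangent of squared norm $\epsilon_0$. It obeys $dt/d\lambda=\omega/N^2$ and $|d\vec x/d\lambda|_h^2=\omega^2/N^2+\epsilon_0$. Both are bounded and $h$ is complete, so every geodesic is complete. Since $N\ge\Nm$, any point can be reached and left in finite coordinate time. This completes the proof of (i).

\section{Ordinary matter implies a weak field, broken symmetry and a minimal size}

We now consider an arbitrary static horned particle with $\cE_+\ge0$.

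\emph{Spherical symmetry is impossible.} Suppose that $r$ and $N$ depend only on $l$, while $V$ is arbitrary. On each sphere $V$ has a maximum, and there $\vec n$ is radial. At that point (\ref{Ep}) gives $P_{11}\ge0$. But
\begin{equation}
P_{11}=-\frac{2N}{r}\left(\frac{r'}{N}\right)'
\end{equation}
is constant on the sphere. Hence $r'/N$ cannot decrease as we move inwards. It equals $1$ in the Schwarzschild region, so $r'\ge\Nm$ everywhere. Then $r$ reaches zero at a finite distance and there is no horn. This proves (ii).

\emph{The bound.} We now drop all symmetry, and use a quantitative form of the focusing argument behind topological censorship \cite{Penrose,Gannon,FSW}. Define
\begin{equation}
W=\sup\,\max\{E(E_0-E),\,0\}\le\tfrac14E_0^2,\qquad\kappa=\frac{\sqrt{4\pi W}}{\Nm}.
\end{equation}
By (\ref{Ep}), $P\ge-8\pi Wh$. A null vector $k$ of unit Killing energy and spatial direction $\vec m$ therefore has $R_{\mu\nu}k^\mu k^\nu=P(m,m)/N^2\ge-2\kappa^2$.

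For any $d>0$, the points behind $S_R$ at $h$-distance at most $d$ from it form a compact set. Some of them are at distance exactly $d$, since the region is non-compact. Among the curves in this set that join $S_R$ to such points, choose one of least length in the optical metric $h/N^2$. It is an optical geodesic normal to $S_R$, with no focal point before its end. It is the projection of a null geodesic of unit energy, whose affine length $\int N\,dl_h$ is at least $\Nm d$. Here $dl_h$ is the length element of $h$.

Let $\varrho^2(\lambda)$ be the area element, along this geodesic, of the ingoing light rays normal to $S_R$. Normalize it by $\varrho(0)=1$. In the Schwarzschild region $dr/d\lambda=-1$, so $d\varrho/d\lambda=-1/R$ initially. As long as $\varrho>0$, the Raychaudhuri equation gives $d^2\varrho/d\lambda^2\le\kappa^2\varrho$. Hence
\begin{equation}
\varrho(\lambda)\le\cosh\kappa\lambda-\frac{\sinh\kappa\lambda}{\kappa R},
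\end{equation}
where the right-hand side means $1-\lambda/R$ if $\kappa=0$. If $\kappa R<1$, it vanishes at a finite $\lambda$ independent of $d$. For large $d$ the geodesic would then contain a focal point before its end, which is a contradiction. We conclude that
\begin{equation}
\Nm\le\sqrt{4\pi W}\,R\le\sqrt\pi\,E_0R=\sqrt{\pi/2}\;fR . \label{bound}
\end{equation}
In particular $W>0$, so the field is weak somewhere.

\emph{The constant is the best possible.} The derivation suggests taking $E\simeq E_0/2$, with the field almost tangent to the spheres. Fix $0<\xi\le1/4$ and let $\nu=E_0a\to0$, which by (\ref{range}) means $K\to0$. The $O$-symbols below are uniform in position, with constants that may depend on $\xi$.

We keep the horn and layer I. In (\ref{ansatz}) we take $|\dot w|\le\xi/4$, and replace (\ref{choice}) by
\begin{equation}
\alpha=1-\xi,\qquad\Phi=-\frac12\arcsin\frac{\cos\theta}{\sqrt{1+\xi^2}},\qquad
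\Phi_\theta=\frac{\sin\theta}{2\sqrt{\xi^2+\sin^2\theta}} .
\end{equation}
Define
\begin{equation}
\hat E=\sqrt{\xi^2+\Phi_\theta^2},\qquad\Gamma(\theta)=4(1-\hat E)\,\Phi_\theta^2/\hat E .
\end{equation}
This function is smooth on the sphere, and $c\sin^2\theta\le\Gamma\le1$ for some $c>0$. As $\xi\to0$ it tends to $1$ away from the poles, so its mean $\bar\Gamma$ tends to $1$. Let $Y$ solve
\begin{equation}
\Delta_2Y=2\,(1-\Gamma/\bar\Gamma),
\end{equation}
which is possible because the right-hand side has zero mean. The solution is axisymmetric and even about the equator, so we can make it vanish at both poles. Then $Y=O(\sin^2\theta)$ and $Y_\theta=O(\sin\theta)$.

In layer III we define the radius by
\begin{equation}
r''=\chi(l)\,\kappa_0^2\,r,\qquad\kappa_0^2=(1-\xi)\,\pi\bar\Gamma E_0^2 ,
\end{equation}
over a length $\kappa_0^{-1}\,\mathrm{arcosh}(1/\xi)$. The cutoff $\chi\in[0,1]$ equals $1$, except that it falls smoothly to zero within a distance $a$ of each end, with a fixed profile in $l/a$. As $\nu\to0$, the ratio $r/a$ tends to $\cosh\kappa_0l$, with $l$ measured from the start of the layer. The final radius $r_1$ and slope $\beta_1$ therefore satisfy
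\begin{equation}
\frac{r_1}{a}\to\frac1\xi,\qquad\frac{\beta_1}{r_1}\to\kappa_0\sqrt{1-\xi^2}. \label{lim}
\end{equation}
Also $\beta=O(\nu)$, while $\varepsilon=\chi\kappa_0^2r^2$, $\dot\varepsilon$ and $\ddot\varepsilon$ are $O(\nu^2)$.

For small $\nu$, (\ref{gradV}) gives $\xi/2\le|\nabla V|/E_0\le5/8$ wherever $w\ne0$, because $|\Phi|<1$ and $|\Phi_\theta|\le1/2$. Thus $0<E\le E_0$ in layers II--IV, and layers II and IV obey the DEC as before. In layer III we have $E/E_0=\hat E+O(\nu)$ and
\[
-8\pi DE\,n_2^2=2\pi E_0^2\,\Gamma\,(1+O(\nu)),\qquad
\varepsilon(\Delta_2Y-2)\ge-2\pi(1-\xi)E_0^2r^2\,\Gamma .
\]
Equations (\ref{Ep}) and (\ref{Pcomp}) then give
\begin{equation}
\begin{gathered}
r^2(\cE_+)_{11}\ge\bigl[2\pi\xi c\,\nu^2-O(\nu^3)\bigr]\sin^2\theta,\qquad
r^2(\cE_+)_{12}=O(\nu^2)\sin\theta,\\
r^2(\cE_+)_{22}=1+O(\nu^2),\qquad r^2(\cE_+)_{33}=1+O(\nu^2).
\end{gathered}
\end{equation}
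The $12$ block has non-negative determinant for small $\nu$, so $\cE_+\ge0$. Since $r^2(\Rs\,h-P)=\mathrm{diag}(2,1,1)+O(\nu^2)$, we also have $\cE_-\ge0$.

We give layer IV a length in $s$ that is independent of $\nu$, so it changes $r$ by a factor $1+O(\nu)$. In layer V we take $j=0$ and lower $\tau$ to zero over an $x$-interval of length $\xi$. By (\ref{TOV}), $C\le b_1<1$, $\rho=-p_{11}\ge0$ and $p_{22}\ge0$. This layer obeys the weak energy condition, and (\ref{Ninf}) gives $N_\infty=1/\beta_1$. After normalization,
\[
\Nm=\beta_1(1+O(\nu^2)),\qquad R=r_1e^\xi(1+O(\nu)).
\]
By (\ref{lim}),
\begin{equation}
\lim_{\nu\to0}\frac{\Nm}{R}=e^{-\xi}\sqrt{(1-\xi)(1-\xi^2)\,\bar\Gamma}\;\sqrt\pi\,E_0 .
\end{equation}
The right-hand side tends to $\sqrt\pi E_0$ as $\xi\to0$. This completes the proof of (iii).

If we use instead the layer V of Section 4, the DEC holds everywhere. That layer has $x$-length at most $3+\ln9$ and costs at most a factor $e^{1/2}$ in (\ref{Ninf}). The ratio $\Nm/R$ is then reduced by a factor no smaller than $e^{-6}$. For DEC matter, (\ref{main}) is thus sharp up to a numerical constant.

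\section{Discussion and Open Problems}

The question raised in \cite{GV} has a complete answer for static electric configurations. A weak gauge field cannot replace the negative energy shell if the metric is spherical. With axial symmetry it can, for every admissible charge, with the same horn and a Schwarzschild exterior. Only the mass and size of the particle are not prescribed in advance. By (\ref{main}), a particle much smaller than $1/f$ must contain a region of large redshift. Restrictions of a similar kind on the size and redshift of spherical wormholes were derived from quantum inequalities in \cite{FR}; ours is classical.

The construction also gives a wormhole. Cut the solution between layers I and II, where $r=a$, $N$ is constant and $V$ is linear in $l$. Discard the horn and attach a mirror copy of the outer part, continuing $V$ as an odd function. The result is a smooth traversable wormhole with two neutral Schwarzschild ends, supported by nonlinear electrodynamics and DEC matter. It lies outside the hypotheses of \cite{Bron,AL}, since it is not spherical and contains ordinary charged matter.

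Three limitations should be stated. First, the total stress tensor still violates the NEC, as it must. We have shown that no source other than the confining field needs to do so. Second, the matter is an inhomogeneous stressed solid whose action (\ref{Sm}) is adapted to the solution. Like the shell of \cite{GV}, it is not derived from a microscopic model.

Third, we do not claim stability, and there is a definite reason to expect instability. Small perturbations of the gauge field obey $\delta D_\parallel=\delta E_\parallel$, $\delta\vec D_\perp=(D/E)\,\delta\vec E_\perp$ and $\delta\vec H=(D/E)\,\delta\vec B$, where $\parallel$ refers to $\vec n$. One polarization then has the short-wavelength dispersion relation $\omega^2=k_\parallel^2+(D/E)k_\perp^2$, which has growing modes for $D<0$. This agrees with general results on NEC violation \cite{BHM,RT}. By (iii), no choice of shape avoids the weak field: in this theory a static horned particle needs either that field or exotic matter.

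It remains to be seen whether higher derivative terms in the effective gauge action can stabilize the weak field. The best constant in (\ref{main}) for DEC matter is also open.

\end{document}
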